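\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fary}{F\'ary}

\title{\MakeUppercase{A Short Proof That Every Collinear Set Is Free}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmovi\'c, Frati, Gon\c{c}alves, Morin, and Rote proved that if some
vertices of a planar graph are collinear in one plane straight-line drawing,
then they can be placed on any point set of the same size in another. We give
a short proof of this theorem. The drawing comes from a linear system that
has a positive solution because of the signs of its coefficients, followed by
an application of Tutte's theorem inside convex polygons.

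The proof also lets us prescribe exactly where each edge crosses the line,
which answers a question of the same authors.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{\Fary\ drawing} of a graph represents vertices by distinct points and
edges by line segments that contain no other vertex and meet only at common
endpoints. A set $S$ of vertices of a planar graph $G$ is \emph{collinear} if
some \Fary\ drawing of $G$ has all of $S$ on one line. It is \emph{free} if,
for every set $X$ of $|S|$ points, some \Fary\ drawing of $G$ maps $S$ onto
$X$. It is \emph{free collinear} if this holds whenever $X$ lies on a line.
Ravsky and Verbitsky~\cite{rv} asked whether collinear sets are always free
collinear. Dujmovi\'c, Frati, Gon\c{c}alves, Morin, and Rote~\cite{dfgmr}
showed that they are.

\begin{thm}[\cite{dfgmr}]\label{thm:free}
Every collinear set is a free collinear set.
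\end{thm}

We give a simpler proof, of a stronger statement. Let $Y$ be the $y$-axis,
and let $L$ and $R$ be the open halfplanes to its left and right. An edge
\emph{crosses} $Y$ if it has one endpoint in $L$ and the other in $R$.

\begin{thm}\label{thm:exact}
Let $\Gamma$ be a \Fary\ drawing of a graph $G$ and let $h\colon\R\to\R$ be
strictly increasing. Then $G$ has a \Fary\ drawing in which
\begin{itemize}
\item each vertex that $\Gamma$ places in $L$ (in $R$) is again in $L$ (in $R$);
\item each vertex that $\Gamma$ places at $(0,y)$ is at $(0,h(y))$; and
\item each edge that crosses $Y$ at $(0,y)$ in $\Gamma$ crosses $Y$ at $(0,h(y))$.
\end{itemize}
\end{thm}

Theorem~\ref{thm:free} follows at once: after rigid motions, both $S$ and $X$
lie on $Y$, and we choose $h$ to take the heights of $S$ to those of $X$.
In~\cite{dfgmr} the crossing points are controlled only up to an arbitrarily
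small error, and the second open problem of that paper asks whether the error
can be removed. Theorem~\ref{thm:exact} shows that it can.

\begin{cor}[\cite{dfgmr}]\label{cor:free}
A set of vertices of a planar graph is free if and only if it is collinear.
\end{cor}

Only the ``if'' direction needs an argument, and we recall the one of Bose
et al.~\cite{bose}. Choose coordinates in which the target points $(x_i,y_i)$
have distinct heights, and draw $S$ on the points $(0,y_i)$. A \Fary\ drawing
survives small perturbations, so these vertices can be moved to
$(\epsilon x_i,y_i)$ for some $\epsilon>0$. Now stretch the plane horizontally
by the factor $1/\epsilon$.

\subsection{Applications and Related Work}

Free sets are used for untangling, universal point subsets, column planarity,
and simultaneous drawings; see the survey by Dujmovi\'c and
Morin~\cite{survey}. Collinear sets are easier to find, because Da Lozzo et
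al.~\cite{dalozzo} characterized them by a topological condition (see
also~\cite{aligned}). Corollary~\ref{cor:free} connects the two.

The only earlier proof of Theorem~\ref{thm:free} that we know is the
original one, which is also the proof outlined in~\cite{survey}. It first
treats a class of near-quadrangulations, called A-graphs, using a linear
system in the slopes of the edges. To solve the system, it deforms a known
drawing continuously, and it excludes unbounded slopes by an induction that
dismantles the graph. A second induction reduces triangulations to A-graphs
through separating triangles, contractions, and flips. For the sake of that
induction it also prescribes the outer triangle, which we neither need nor do.

We keep two ideas from~\cite{dfgmr}: prescribing the crossing points along
with the vertices, and using slopes to make the resulting conditions linear.
We use no result from that paper, neither of its inductions, no deformation,
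and not the characterization from~\cite{dalozzo}. Tutte's theorem was already
applied on the two sides of the line in~\cite{dalozzo}, and our way of moving
nested sets of vertices resembles the shift method of de Fraysseix, Pach, and
Pollack~\cite{fpp}. The three lemmas in Section~\ref{sec:prelim} are standard.

\subsection{Proof Outline for Theorem~\ref{thm:exact}}

By adding vertices and edges, we may assume that $G$ is a triangulation in
which vertices and crossing edges alternate along $Y$
(Section~\ref{sec:general}). Such triangulations are drawn in
Section~\ref{sec:alternating}, as follows.

Consider the subgraphs induced by $L$ and by $R$. We place the vertices on
their boundaries using one parameter for each step of the two boundary walks.
Whenever the parameters are positive, every 2-connected block is bounded by a
convex polygon, so Tutte's theorem takes care of its interior. One linear
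equation per step then makes the edges cross $Y$ at the right points and
orients the remaining faces correctly. The matrix of this system has
nonpositive off-diagonal entries and nonnegative column sums. Such a system
has a positive solution unless it contains a closed subsystem, and a closed
subsystem would give two edges with the same endpoints.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. A \emph{triangulated polygon} is a \Fary\
drawing whose outer face is bounded by a cycle and whose inner faces are
bounded by 3-cycles. It may have interior vertices and chords. It is a
\emph{triangulation} if the outer cycle has length three. When vertices are
moved, we say that an inner face is \emph{preserved} if it becomes a
nondegenerate triangle with the same orientation as before.

The one result that we use without proof is Tutte's theorem~\cite{tutte}, in
the form given by Floater~\cite{floater}, which allows chords.

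\begin{lem}[\cite{tutte,floater}]\label{lem:tutte}
Move the boundary vertices of a triangulated polygon to the corners of a
strictly convex polygon $K$, keeping their counterclockwise order. Then the
interior vertices can be placed inside $K$ so that every inner face is
preserved.
\end{lem}

The next lemma reduces planarity to a check of each face; compare
\cite{devillers,lipman}.

\begin{lem}\label{lem:faces}
If the vertices of a triangulation are moved so that every inner face is
preserved, then the result is a \Fary\ drawing.
\end{lem}

\begin{proof}
Extend the motion affinely over each inner face to a map $\Phi$ on the closed
outer triangle $\Delta$. We show that $\Phi$ is injective. Call a point
\emph{generic} if it is not on the image of an edge. Adding the winding numbers
of the images of the faces, we see that the number of preimages of a generic
point is the winding number of the triangle $\Phi(\partial\Delta)$ around it,
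and so is at most one. Some generic point has a preimage, so this triangle is
nondegenerate and $\Phi$ is injective on $\partial\Delta$.

The two faces at an inner edge go to opposite sides of its image, and the
faces at an interior vertex wind around its image at least once. Hence $\Phi$
is open on the interior of $\Delta$. If $p$ is interior and $\Phi(p)=\Phi(q)$
for some $q\ne p$, then $p$ and $q$ have disjoint neighbourhoods $N_p,N_q$ in
$\Delta$ with $\Phi(N_q)\subseteq\Phi(N_p)$. A generic point of $\Phi(N_q)$
then has two preimages, a contradiction.
\end{proof}

The last lemma is a familiar fact about M-matrices, or absorbing Markov
chains~\cite{bp}. Call a set $Z$ of indices of a square matrix $M$
\emph{closed} if, for every $\sigma\in Z$, column $\sigma$ has sum zero and
$M_{\tau\sigma}=0$ for all $\tau\notin Z$.

\begin{lem}\label{lem:matrix}
Suppose that $M$ has nonpositive off-diagonal entries, nonnegative column
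sums, and no nonempty closed set. If all entries of $r$ are positive, then
$Md=r$ has a solution whose entries are all positive.
\end{lem}

\begin{proof}
Suppose that $Md\ge0$, and let $Z=\{\sigma:d_\sigma<0\}$. Then
\[
0\le\sum_{\tau\in Z}(Md)_\tau=\sum_\sigma d_\sigma\sum_{\tau\in Z}M_{\tau\sigma}.
\]
The inner sum is nonpositive for $\sigma\notin Z$ and nonnegative for
$\sigma\in Z$. So no term on the right is positive, and all of them vanish.
For $\sigma\in Z$ this says that the inner sum is zero. Thus $Z$ is closed,
and hence empty.

We have shown that $Md\ge0$ implies $d\ge0$. Applied to $\pm d$, this shows
that $Md=0$ implies $d=0$. So $Md=r$ has a solution, and it is nonnegative.
Finally, $d_\tau=0$ would give $r_\tau=(Md)_\tau\le0$.
\end{proof}

\subsection{Points as Affine Functions}

To a point $p=(x,y)$ with $x\ne0$ we associate the function
\[
f_p(t)=\frac{t-y}{|x|}.
\]
Every increasing affine function belongs to exactly one point of $L$ and one
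point of $R$. At horizontal distance $1$ from $Y$, the ray from $(0,t)$
through $p$ has height $t-f_p(t)$. This gives the first two of the following
facts.
\begin{itemize}
\item[(F1)] For $p\in L$ and $q\in R$, the segment $pq$ contains $(0,t)$ if
and only if $f_p(t)+f_q(t)=0$.
\item[(F2)] For $p$ and $q$ on the same side of $Y$, the ray from $(0,t)$
through $p$ is below the ray through $q$ if and only if $f_p(t)>f_q(t)$.
\item[(F3)] Let $\pi(p)=(1/|x|,\,y/|x|)$. Adding $d\cdot(t-c)$ to $f_p(t)$
translates $\pi(p)$ by $d\cdot(1,c)$. On each of $L$ and $R$, the map $\pi$ is
a projective bijection onto $R$, so it and its inverse take strictly convex
polygons to strictly convex polygons. It preserves orientation on $L$ and
reverses it on $R$.
\end{itemize}

\section{Alternating Triangulations}\label{sec:alternating}

\begin{defn}\label{def:alternating}
A triangulation $T$ with outer vertices $\alpha\in L$ and $\beta,\gamma\in R$
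is \emph{alternating} if no edge lies on $Y$ and, from bottom to top, $Y$ meets
\[
e_0,\ v_1,\ e_1,\ \ldots,\ v_m,\ e_m,
\]
where the $v_i$ are the vertices on $Y$, the $e_i$ are the edges that cross
$Y$, $e_0=\alpha\beta$, and $e_m=\alpha\gamma$.
\end{defn}

\begin{thm}\label{thm:alternating}
Let $T$ be an alternating triangulation and let
$t_0<y_1<t_1<\cdots<y_m<t_m$. Then $T$ has a \Fary\ drawing in which the
vertices in $L$ and $R$ stay on their sides, each $v_i$ is at $(0,y_i)$, and
each $e_i$ crosses $Y$ at $(0,t_i)$.
\end{thm}

We prove this in the four subsections that follow.

\subsection{Steps and Blocks}

Write $e_i=a_ib_i$ with $a_i\in L$ and $b_i\in R$. The cycle formed by the
neighbours of $v_i$ consists of $e_{i-1}$, $e_i$, a path $P_i$ in $L$ from
$a_{i-1}$ to $a_i$, and a path $Q_i$ in $R$ from $b_{i-1}$ to $b_i$. We call
the edges of $P_i$ and $Q_i$, directed along these paths, the \emph{steps at
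$v_i$}. Their number $n_i$ is positive, since $e_{i-1}\ne e_i$. Let $\Sigma$ be
the set of all steps at $v_1,\ldots,v_m$. We add one more step, the
\emph{outer step} $\gamma\beta$, which is not in $\Sigma$, and form the closed
walks
\[
P=P_1P_2\cdots P_m
\qquad\text{and}\qquad
Q=Q_1Q_2\cdots Q_m\,\gamma\beta ,
\]
which start at $\alpha$ and $\beta$. By alternation, every inner face of $T$
lies in $L$, lies in $R$, or is incident to some $v_i$.

The subgraph $T[L]$ induced by the vertices in $L$ is connected, because each
of its vertices other than $\alpha$ has a neighbour further to the left. Its
inner faces are faces of $T$, because a cycle in $L$ encloses only points of
$L$. The sides of edges that lie on its outer face are therefore exactly the
steps of $P$. Turning around a vertex from one step of $P$ to the next, we
pass only edges that leave $L$. So $P$ is the counterclockwise boundary walk
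of $T[L]$. In the same way, $T[R]$ is connected, its inner faces are faces of
$T$, and $Q$ is its clockwise boundary walk.

It follows that each block of $T[L]$ or $T[R]$ is a triangulated polygon or a
single edge, and that the boundary walk goes once around each block. We regard
a single edge as having two sides. Let the steps around a block, in the order
of the walk, be
\[
u_0u_1,\ u_1u_2,\ \ldots,\ u_{k-1}u_k,\ u_ku_0\qquad(k\ge1).
\]
The first $k$ are its \emph{forward} steps and the last is its \emph{closing}
step. Between arriving at $u_j$ and leaving it along the block, for
$1\le j\le k$, the walk goes around the part of the graph that hangs from the
block at $u_j$. The vertices of that part, $u_j$ included, occur nowhere else
on the walk. The outer step is the last step of $Q$, so it is the closing step
of its block, which we call the \emph{outer block}.

\subsection{A Family of Placements}

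We give each $\sigma\in\Sigma$ a set $U_\sigma$ of vertices and a number
$c_\sigma$. In the notation above:
\begin{itemize}
\item If $\sigma$ is the forward step $u_{j-1}u_j$, then $U_\sigma$ consists
of the vertices visited between $\sigma$ and the closing step (that is,
$u_j,\ldots,u_k$ and the boundary vertices of the parts hanging at them), and
$c_\sigma=t_m+j$.
\item If $\sigma$ is the closing step $u_ku_0$, then $U_\sigma=U_{u_0u_1}$ and
$c_\sigma=t_0-1$.
\end{itemize}
No $U_\sigma$ contains $\alpha$ or $\beta$. Moreover:
\begin{itemize}
\item[$(*)$] Exactly one step enters $U_\sigma$, namely $\sigma$ if $\sigma$ is
forward and $u_0u_1$ if $\sigma$ is closing. Exactly one step leaves $U_\sigma$,
namely the closing step of the block of $\sigma$.
\end{itemize}

Given positive numbers $d=(d_\sigma)_{\sigma\in\Sigma}$, put $v_i$ at
$(0,y_i)$, and put each vertex $u$ of $P$ or $Q$ at the point on its own side
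of $Y$ whose function is
\begin{equation}\label{eq:place}
f_u(t)=(t-t_0)+\sum_{\sigma\,:\,u\in U_\sigma}d_\sigma\,(t-c_\sigma).
\end{equation}
This function is increasing, so the point exists.

\begin{lem}\label{lem:convex}
For every positive $d$, the remaining vertices can be placed, each on its own
side of $Y$, so that all inner faces of $T[L]$ and $T[R]$ are preserved.
\end{lem}

\begin{proof}
Consider a block that is not a single edge, with forward steps
$\sigma_j=u_{j-1}u_j$ and closing step $\kappa$. By $(*)$ and (F3),
\begin{align*}
\pi(u_1)-\pi(u_0)&=d_{\sigma_1}(1,\,t_m+1)+d_\kappa(1,\,t_0-1),\\
\pi(u_j)-\pi(u_{j-1})&=d_{\sigma_j}(1,\,t_m+j)\qquad(2\le j\le k),
\end{align*}
where the term $d_\kappa$ is absent for the outer block. These vectors point
to the right and have strictly increasing slopes. So
$\pi(u_0),\ldots,\pi(u_k)$ is a strictly convex counterclockwise polygon. By
(F3), $u_0,\ldots,u_k$ is a strictly convex polygon, counterclockwise in $L$
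and clockwise in $R$, as it was in $T$. Each remaining vertex is interior to
exactly one block, so we can apply Lemma~\ref{lem:tutte} to the blocks
separately.
\end{proof}

\subsection{The Linear System}

Let $F_i=f_{a_i}+f_{b_i}$, and let $W_i$ be the slope of this affine function:
\[
W_i=2+\sum_{\sigma\,:\,a_i\in U_\sigma}d_\sigma+\sum_{\sigma\,:\,b_i\in U_\sigma}d_\sigma .
\]
By (F1), we want $F_i(t_i)=0$ for all $i$. This holds for $i=0$, since
$f_\alpha(t)=f_\beta(t)=t-t_0$. For each step $\tau=uu'$ at $v_i$, define
\begin{equation}\label{eq:E}
E_\tau=f_u(y_i)-f_{u'}(y_i)-\frac{(y_i-t_{i-1})W_{i-1}+(t_i-y_i)W_i}{n_i}.
\end{equation}
Our system is $E_\tau=0$ for all $\tau\in\Sigma$. When we add \eqref{eq:E} over
the steps at $v_i$, the differences telescope along $P_i$ and $Q_i$, giving
\begin{align}
\sum_{\tau\text{ at }v_i}E_\tau
&=F_{i-1}(y_i)-F_i(y_i)-(y_i-t_{i-1})W_{i-1}-(t_i-y_i)W_i\notag\\
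&=F_{i-1}(t_{i-1})-F_i(t_i).\label{eq:telescope}
\end{align}
This identity holds for every $d$.

\begin{lem}\label{lem:drawing}
If $d$ is positive and $E_\tau=0$ for all $\tau\in\Sigma$, then the placement
of Lemma~\ref{lem:convex} is a drawing as required by
Theorem~\ref{thm:alternating}.
\end{lem}

\begin{proof}
By \eqref{eq:telescope} and $F_0(t_0)=0$, we have $F_i(t_i)=0$ for every $i$.
So $e_i$ crosses $Y$ at $(0,t_i)$. By Lemmas~\ref{lem:faces}
and~\ref{lem:convex}, it remains to show that the faces incident to each $v_i$
are preserved. The faces $v_ia_{i-1}b_{i-1}$ and $v_ia_ib_i$ are preserved
because $e_{i-1}$ still passes below $v_i$ and $e_i$ still passes above it.
Every other face at $v_i$ is $v_iuu'$ for a step $\tau=uu'$. The fraction in
\eqref{eq:E} is positive, so $f_u(y_i)>f_{u'}(y_i)$. By (F2), the ray from
$v_i$ through $u$ is below the ray through $u'$, as it was in $T$.
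\end{proof}

\subsection{Existence of a Positive Solution}

Each $E_\tau$ is an affine function of $d$, so we can write
$E_\tau=(Md)_\tau-r_\tau$ for a square matrix $M$ indexed by $\Sigma$. Setting
$d=0$ shows that $r_\tau=2(t_i-t_{i-1})/n_i>0$ for $\tau$ at $v_i$. Together
with Lemmas~\ref{lem:matrix} and~\ref{lem:drawing}, the next lemma completes
the proof of Theorem~\ref{thm:alternating}.

\begin{lem}\label{lem:signs}
The matrix $M$ has nonpositive off-diagonal entries, nonnegative column sums,
and no nonempty closed set.
\end{lem}

\begin{proof}
\emph{Off-diagonal entries.} Let $\tau=uu'$ be a step at $v_i$ and let
$\sigma\ne\tau$. The entry $M_{\tau\sigma}$ is the coefficient of $d_\sigma$ in
\eqref{eq:E}. The difference $f_u(y_i)-f_{u'}(y_i)$ involves $d_\sigma$ only
if $\tau$ enters or leaves $U_\sigma$. By $(*)$, there are two cases.
\begin{itemize}
\item $\sigma$ is forward and $\tau$ is the closing step of its block. The
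contribution is $y_i-c_\sigma<0$.
\item $\sigma$ is closing and $\tau$ is the first step of its block. The
contribution is $c_\sigma-y_i<0$.
\end{itemize}
The last term of \eqref{eq:E} contributes a negative amount if $U_\sigma$
contains an endpoint of $e_{i-1}$ or $e_i$, and zero otherwise. Thus
$M_{\tau\sigma}\le0$, with strict inequality if either contribution is present.

\emph{Column sums.} By \eqref{eq:telescope},
\[
\sum_{\tau\in\Sigma}E_\tau=-F_m(t_m)=-f_\alpha(t_m)-f_\gamma(t_m).
\]
So column $\sigma$ has sum $c_\sigma-t_m$ if $\gamma\in U_\sigma$, and sum zero
otherwise. Now $\gamma\in U_\sigma$ if and only if the outer step leaves
$U_\sigma$. By $(*)$, this means that $\sigma$ belongs to the outer block. In
that case $\sigma$ is forward and the sum is positive.

\emph{Closed sets.} Suppose that $Z\subseteq\Sigma$ is closed and nonempty.
Call an index $i$ \emph{full} if all steps at $v_i$ belong to $Z$. Take any
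$\sigma\in Z$. Its column has sum zero, so its block is not the outer block.
The closing step $\kappa$ of this block is in $Z$, because $\kappa=\sigma$ or
$M_{\kappa\sigma}<0$.

Say that the first step of the block is at $v_i$ and that $\kappa$ is at
$v_j$. Then $i<j$, since otherwise the path $P_i$ or $Q_i$ would visit $u_0$
twice. The set $U_\kappa$ contains an endpoint of each of
$e_i,\ldots,e_{j-1}$. Hence $M_{\tau\kappa}<0$ for every step $\tau\ne\kappa$
at $v_i,\ldots,v_j$, and the indices $i,\ldots,j$ are all full. In short,
\emph{if a block has a step in $Z$, then all its steps lie within one interval
of full indices.}

In particular, full indices exist. Let $\{p,\ldots,q\}$ be a maximal interval
of them. A block with one step at $v_p,\ldots,v_q$ has all its steps there. So
the steps of the walk $P_p\cdots P_q$ can be partitioned into boundaries of
blocks. This walk therefore enters each vertex as often as it leaves it, which
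means that $a_{p-1}=a_q$. Likewise $b_{p-1}=b_q$. But then the distinct edges
$e_{p-1}$ and $e_q$ have the same endpoints, a contradiction.
\end{proof}

\section{Arbitrary Drawings}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We turn $\Gamma$ into an alternating triangulation without moving any vertex.
\begin{enumerate}
\item Delete the edges that lie on $Y$. Between every two consecutive vertices
on $Y$, add a short edge that crosses $Y$, has two new endpoints, and avoids
the rest of the drawing.
\item Enclose the drawing in a triangle with corners $\alpha\in L$ and
$\beta,\gamma\in R$, named so that $\alpha\beta$ crosses $Y$ below
$\alpha\gamma$. Add straight edges until the drawing is a triangulation.
Because of the short edges, no edge lies on $Y$.
\item In each inner face with two edges that cross $Y$, put a new vertex on
$Y$ and join it to the three corners.
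\end{enumerate}
The first operation separates any two vertices on $Y$ by a crossing edge, and
the third separates any two crossing edges by a vertex on $Y$. So the result
$T$ is alternating. Apply Theorem~\ref{thm:alternating}, taking for $y_i$ and
$t_i$ the images under $h$ of the heights at which $v_i$ and $e_i$ meet $Y$.
Then remove all added vertices and edges.

It remains to restore the edges that lay on $Y$. In $\Gamma$, the interior of
such an edge contained no vertex and no crossing point. The vertices and
crossing points have kept their order along $Y$, so this is still true, and
the edges can be put back.
\end{proof}

\section{Open Problems}

Of the two problems posed in~\cite{dfgmr}, Theorem~\ref{thm:exact} settles the
second. The first asks how large a collinear set every $n$-vertex planar graph
must have. The bounds reported in~\cite{dfgmr,survey} are $\Omega(\sqrt n)$ and
$O(n^{0.986})$, and our argument does not improve them.

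Our construction solves one linear system of size $O(n)$ and then computes a
Tutte drawing of each block. Can a drawing as in Theorem~\ref{thm:exact} be
found with only $O(n)$ arithmetic operations?

\end{document}
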